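\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Inflexible compact $CR$ submanifolds are\\ strictly pseudoconvex hypersurfaces\footnote{{\bf Key words:} flexible $CR$ submanifolds, stability of $CR$ embeddings, generic nonembeddability. {\bf 2020 Mathematics Subject Classification:} 32V30, 32G07, 32V40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which compact connected $CR$ submanifolds of type $(n,d)$ in $\C^{n+d}$ remain embeddable under all small deformations of their $CR$ structure: they are the strictly pseudoconvex hypersurfaces of dimension at least five. In codimension $d\geq2$ we show that a $CR$ submanifold which is not $1$-pseudoconcave at some point has deformations, supported arbitrarily close to that point, which are not locally embeddable. As a consequence, the generic $CR$ structure of codimension at least two on a compact manifold embeds in no $\C^N$. We also prove the converse of Hamilton's stability theorem for bounded domains with connected boundary.
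\end{abstract}

\section{Introduction}

Brinkschulte and Hill \cite{BH1,BH2} call a $CR$ submanifold {\it flexible} if a compactly supported deformation of its $CR$ structure destroys its embeddability, and {\it inflexible} if embeddability survives all such deformations. Behind this distinction lies a basic question: for which $CR$ manifolds can there be an embedding theorem whose hypotheses are stable under perturbation?

Two kinds of hypotheses are known to work. The first is strict pseudoconvexity. A compact strictly pseudoconvex $CR$ manifold of hypersurface type and dimension at least five embeds in some $\C^N$ by Boutet de Monvel's theorem \cite{BdM}. If it is a hypersurface in $\C^{n+1}$, it is inflexible by Tanaka's stability theorem \cite{T}; see \cite[Section 4]{BH2}. The second is pseudoconcavity. The main theorem of \cite{BH2} says that $2$-pseudoconcave $CR$ submanifolds of $\C^{n+d}$ are inflexible, in any codimension $d$. For related results on compact pseudoconcave manifolds see \cite{P,L,BHN}.

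Much less is known in the opposite direction. In dimension three there is no integrability condition, and every $CR$ submanifold is flexible; this goes back to Rossi \cite{R}, Nirenberg \cite{Ni} and Jacobowitz and Treves \cite{JT1,JT2}. The other flexible examples in \cite{BH2} are products. In higher $CR$ dimension, Jacobowitz and Treves \cite{JT1} and Hill and Nacinovich \cite{HN} constructed nonembeddable perturbations of {\it germs} with a Lorentzian Levi form. These perturbations cannot be cut off, because a cut-off destroys integrability. This difficulty is discussed in \cite{BH3}.

Our main result is a complete classification in the compact case. It makes no assumption on the Levi form, the dimension or the codimension.

\begin{theorem}\label{main}
Let $M$ be a compact connected $CR$ submanifold of type $(n,d)$ in $\C^{n+d}$. Then $M$ is inflexible if and only if $d=1$, $n\geq2$ and $M$ is strictly pseudoconvex. In all other cases $M$ has a $CR$ deformation $(M_a)$ such that, for every $a\neq0$, $M_a$ fails to be locally embeddable at some point.
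\end{theorem}

In higher codimension the reason is local, and compactness plays no role.

\begin{theorem}\label{local}
Let $M$ be a $CR$ submanifold of type $(n,d)$, $d\geq2$, of a complex manifold. Suppose that $M$ is not $1$-pseudoconcave at $p$. Then $M$ has a $CR$ deformation $(M_a)$, supported in any prescribed neighborhood of $p$, such that for every $a\neq0$, $M_a$ fails to be locally embeddable at some point.
\end{theorem}

\begin{corollary}\label{cor}
An inflexible $CR$ submanifold of codimension $d\geq2$ is $1$-pseudoconcave.
\end{corollary}

Thus some pseudoconcavity is necessary in the theorem of \cite{BH2}, and in higher codimension no convexity condition can replace it. Since our deformations have small support, they can be inserted in any embeddable piece of an abstract $CR$ manifold. This gives a higher dimensional counterpart of the generic nonembeddability of three-dimensional $CR$ structures \cite{JT2}.

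\begin{theorem}\label{generic}
Let $\mathcal S$ be the Baire space of all $CR$ structures of type $(n,d)$, $d\geq2$, on a manifold $M$, with the $C^\infty$ topology.
\begin{enumerate}
\item[(a)] For all structures in a residual subset of $\mathcal S$, every point of local embeddability is a limit of $1$-pseudoconcave points. If $M$ is compact, the structures which embed in some $\C^N$ form a meager subset of $\mathcal S$.
\item[(b)] Every locally embeddable structure is a limit of structures with the following property: at each point where some Levi form is definite, all germs of $CR$ functions are constant.
\end{enumerate}
\end{theorem}

For hypersurfaces our deformations extend to the interior. Call a smoothly bounded domain $D\Subset\C^m$ {\it stable} if every integrable almost complex structure on $\ol D$ which is $C^\infty$ close enough to the standard one is induced by a smooth embedding $\ol D\to\C^m$. Hamilton \cite{Ha} proved that strictly pseudoconvex domains are stable.

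\begin{theorem}\label{domain}
A bounded domain in $\C^m$, $m\geq2$, with smooth connected boundary is stable if and only if it is strictly pseudoconvex.
\end{theorem}

\noindent{\it Remark.} The ``if'' parts of Theorems \ref{main} and \ref{domain} are the known results just quoted, and the case $n=d=1$ of Theorem \ref{main} is also known. We do not classify noncompact hypersurfaces, nor the submanifolds which are $1$-pseudoconcave without being $2$-pseudoconcave.

\medskip
Two ingredients of the proofs are classical. Perturbations carried by level sets of a $CR$ function were used in \cite{Ni,JT1}. Testing against a pair of Gaussians is H\"ormander's method for proving nonsolvability \cite{Ho}, which was adapted to the tangential Cauchy-Riemann complex in \cite{AFN}. The new point is that these tools give {\it global} deformations once $M$ has what we call a Lorentzian slice, and that a small displacement of $M$ creates such a slice in all the cases above. For $d\geq2$ the slice is small and comes from a cubic term in the equations of $M$. For $d=1$ it is found by sweeping $M$ with a generic family of hyperplanes.

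\section{Definitions}

Manifolds and functions are smooth, $n,d\geq1$, and $m=n+d$. A $CR$ structure of type $(n,d)$ on a manifold $M$ of dimension $2n+d$ is a subbundle $T^{0,1}M\subset\C TM$ of rank $n$ which is closed under brackets and meets its conjugate only in zero. We write $T^{0,1}M=\{X+iJX: X\in HM\}$. A function is $CR$ if its differential annihilates $T^{0,1}M$. The structure is {\it locally embeddable} at $p$ if near $p$ there are $m$ $CR$ functions with independent differentials. A $CR$ manifold which embeds in a complex manifold of any dimension is locally embeddable everywhere. A $CR$ submanifold of type $(n,d)$ is a generic submanifold of real codimension $d$ in a complex manifold of dimension $m$.

A {\it $CR$ deformation} of $M$ is a family $(M_a)_{|a|<a_0}$ of $CR$ structures, smooth in $a$, with $M_0=M$. It is supported in a compact set $K$ if $M_a=M$ outside $K$. A $CR$ submanifold is {\it flexible} if, for some compactly supported deformation, no $M_a$ with small $a\neq0$ embeds in the ambient manifold. It is {\it inflexible} if, for every such deformation, $M_a$ does embed there for all small $a$.

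For a covector $\xi$ at $p$ annihilating $H_pM$, the Levi form is the Hermitian form $\LL_p(\xi,X)=\xi([JX,X])$, where $X\in H_pM$ is extended to a section of $HM$. We say that $M$ is {\it $q$-pseudoconcave} at $p$ if $\LL_p(\xi,\cdot)$ has at least $q$ negative eigenvalues for every such $\xi\neq0$. If $f$ is a $CR$ function and $df$ vanishes on $H_pM$, the equation $(X-iJX)(X+iJX)f=0$ gives
\begin{equation}\label{levi}
\LL_p(d\re f,X)=\big(X^2+(JX)^2\big)\im f\,(p).
\end{equation}
In particular, a compact $CR$ manifold in $\C^N$ has a positive definite Levi form at any point farthest from the origin.

Now let $M\subset\C^m$ be a $CR$ submanifold. We denote the coordinates by $\zeta=(\zeta_1,\ldots,\zeta_m)$ and put $w=\zeta_1$, $\zeta'=(\zeta_2,\ldots,\zeta_m)$. A {\it Lorentzian slice} for $w$, at the level $c\in\C$, consists of a compact, relatively open subset $N$ of $M\cap\{w=c\}$, a point $p\in N$, and a function $\Phi$ holomorphic near $N$, with the following properties.
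\begin{enumerate}
\item[(S1)] $dw\neq0$ on $H_pM$. Thus $N$ is a manifold near $p$.
\item[(S2)] $\im\Phi|_N$ attains its minimum only at $p$, and this minimum is nondegenerate.
\item[(S3)] Let $\lambda\in\C$ be the unique number for which $p$ is a critical point of $\im(\Phi-\lambda w)|_M$. Then $\LL_p(d\re(\Phi-\lambda w),e)<0$ for some $e\in H_pM$.
\end{enumerate}
If $M=\pa D$, we call the slice {\it filled} if $N=G\cap M$, where $G$ is a compact, relatively open subset of $\ol D\cap\{w=c\}$ and $\Phi$ is holomorphic near $G$.

With each slice we fix a small open set $O\supset N$ in $\C^m$ such that $\Phi$ is holomorphic near $\ol O$, $M\cap\ol O$ is compact, and $M\cap\ol O\cap\{w=c\}=N$. Then $M\cap O\cap\{|w-c|\leq\delta\}$ is compact for small $\delta$. For a filled slice we choose $O$ in the same way with $\ol D,G$ in place of $M,N$.

{\it Lorentzian slices persist under small changes of $M$ and $c$.} Indeed, keep $\Phi$ and $O$, and take $M\cap O\cap\{w=c\}$ as the new $N$. By (S1), (S2) and the implicit function theorem, $p$ and $\lambda$ vary smoothly in smooth families. The vector $e$ can be chosen to vary smoothly too. Filled slices remain filled.

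\section{Proofs}

The plan is as follows. We deform $M$ so that $w$ remains a $CR$ function and its level sets keep their structure. Integrability then asks only for holomorphy along the level sets, so we are free to cut off in $w$. Propositions \ref{estimate} and \ref{family} show that a Lorentzian slice gives nonembeddable deformations of this kind. The remaining propositions produce the slices.

For $g=(g_2,\ldots,g_m)\in C_0^\infty(M,\C^{m-1})$ consider on $M$ the forms
\begin{equation}\label{theta}
\theta_1=dw,\qquad \theta_j=d\zeta_j-g_j\,d\ol w\quad(2\leq j\leq m).
\end{equation}
For small $g$ their common kernel is a $CR$ structure $M_g$ of type $(n,d)$, provided that
\begin{equation}\label{int}
d\theta_j\wedge\theta_1\wedge\ldots\wedge\theta_m=0\quad\text{for all } j.
\end{equation}
Call $g$ {\it admissible} if, near each point of $M$, it is the restriction of a smooth map which is holomorphic in $\zeta'$. Then $dg_j$ is a combination of $\theta_1,\ldots,\theta_m$ and $d\ol w$, so (\ref{int}) holds. For the same reason the forms (\ref{theta}) define an integrable almost complex structure on a neighborhood in $\C^m$ of each point of $M$. By the Newlander-Nirenberg theorem, $M_g$ is locally embeddable for admissible $g$. Condition (\ref{int}) also holds for $C^\infty$ limits of admissible maps, and these limits will give our examples.

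Near a point where (S1) holds, the forms $d\zeta_1,\ldots,d\zeta_m,d\ol w$ are independent on $M$. Choose there complex vector fields $Z_1,\ldots,Z_m$ on $M$ with $Z_k\zeta_j=\delta_{jk}$ and $Z_k\ol w=0$. Then $\theta_j(Z_k)=\delta_{jk}$ for every $g$. Hence $F$ is $CR$ on $M_g$ if and only if the form
$$r_g(F)=dF-\sum_{j=1}^m(Z_jF)\,\theta_j$$
vanishes.

\begin{proposition}\label{estimate}
Let $(N,p,\Phi)$ be a Lorentzian slice at the level $c$, let $2\leq k\leq m$, and let $\delta>0$ be small. Put $B=M\cap\{|\zeta-p|\leq\delta/2\}$. Then there are admissible maps $g^\tau$, $\tau\geq1$, supported in $M\cap O\cap\{|w-c|<\delta\}$ and tending to $0$ in $C^\infty$ as $\tau\to\infty$, such that all smooth functions $F$ near $B$ satisfy
\begin{equation}\label{est}
|Z_kF(p)|\leq C\tau^{-1/2}\Vert F\Vert_{C^2(B)}+C_\tau\sup_B|r_{g^\tau}(F)|,
\end{equation}
with $C$ independent of $\tau$. For a filled slice, $g^\tau$ extends to $\ol D$, holomorphically in $\zeta'$, and tends to $0$ in $C^\infty(\ol D)$.

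If $M$, the slice and $e$ depend smoothly on a parameter in a compact interval, with $c$ fixed, then $\delta$ and $C$ can be chosen uniformly, and $g^\tau\to0$ together with all derivatives in the parameter.
\end{proposition}

\begin{proof}
Translate so that $p=0$ and $c=0$. Subtracting $\Phi(p)+\lambda w$ from $\Phi$, we may assume that $\im\Phi|_M$ vanishes to second order at $0$. Let $Q$ be its quadratic part. By (S2), $Q$ is positive definite on $T_0M\cap\ker dw$. By (S3) and (\ref{levi}), $Q(e)+Q(Je)<0$. Hence $dw(e)\neq0$. After subtracting a multiple of $w^2$ from $\Phi$, which changes nothing on $N$, the form $Q$ is negative definite on the line $\C e$.

Complete $w$ to linear coordinates $(w,z',u)\in\C\times\C^{n-1}\times\C^d$ with $T_0M=\{\im u=0\}$ and $z'(e)=0$. Then $x=(w,z',\re u)$ are coordinates on $M$ near $0$. Put
$$\psi=i\Phi-\Lambda|w|^2,\qquad \psi'=-i\Phi-\Lambda|z'|^2-\Lambda\sum_j u_j^2 .$$
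The quadratic parts of $\re\psi$ and $\re\psi'$ on $M$ are $-Q-\Lambda|w|^2$ and $Q-\Lambda|z'|^2-\Lambda|\re u|^2$. Both are negative definite for large $\Lambda$. Moreover $\re\psi<0$ on $N\setminus\{0\}$. So for small $\delta$ we have
\begin{equation}\label{signs}
\re\psi\leq0\ \text{ on } M\cap O\cap\{|w|\leq\delta\},\qquad \re\psi'\leq-\kappa|x|^2\ \text{ on }B,
\end{equation}
with $\kappa>0$. Note also that $\psi+\psi'=-\Lambda|x|^2+O(|x|^3)$ on $M$.

Choose $\chi\in C_0^\infty(\{|w|<\delta\})$ equal to $1$ for $|w|\leq\delta/2$, and a function $\eta$ on $M$, supported in $B$ and equal to $1$ near $0$. Choose $\sigma>0$ with $\re\psi'\leq-2\sigma$ on the support of $d\eta$. Define
$$g^\tau_k=\chi(w)\,e^{\tau(\psi-\sigma)}\quad\text{on } M\cap O,$$
extend it by zero, and let the other components of $g^\tau$ vanish. This map is admissible. By (\ref{signs}), its derivatives of order $l$ are $O(\tau^le^{-\sigma\tau})$. For a filled slice, the maximum principle on the hyperplanes $w=\mathrm{const}$ gives $\re\psi\leq0$ on $\ol D\cap O\cap\{|w|\leq\delta\}$, so the same bounds hold on $\ol D$.

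Let $\Theta=d\zeta_1\wedge\ldots\wedge d\zeta_m\wedge d\ol z'_1\wedge\ldots\wedge d\ol z'_{n-1}$ and $\alpha=\eta\, e^{\tau\psi'}\Theta$. These forms have degree $\dim M-1$. Since $d\psi'\wedge\Theta=0$, we have $d\alpha=e^{\tau\psi'}d\eta\wedge\Theta=O(e^{-2\sigma\tau})$. On the other hand,
$$dF\wedge\alpha=-(Z_kF)\,g_k^\tau\,d\ol w\wedge\alpha+r_{g^\tau}(F)\wedge\alpha .$$
Stokes' theorem therefore gives
$$\Big|\int_M(Z_kF)\,\eta\,e^{\tau(\psi+\psi')}\,d\ol w\wedge\Theta\Big|\leq Ce^{-\sigma\tau}\sup_B|F|+Ce^{\sigma\tau}\sup_B|r_{g^\tau}(F)|.$$
The form $d\ol w\wedge\Theta$ does not vanish on $T_0M$. Rescaling $x$ by $\tau^{1/2}$, we see that the integral equals
$$\tau^{-n-d/2}\Big(\gamma\,Z_kF(0)+O(\tau^{-1/2})\Vert F\Vert_{C^2(B)}\Big)$$
with a constant $\gamma\neq0$. This proves (\ref{est}).

With a parameter, the normalizations and $\eta$ can be chosen smoothly and $\Lambda,\delta,\sigma$ uniformly. Each derivative of $g^\tau$ in the parameter costs one more factor $\tau$.
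\end{proof}

\begin{proposition}\label{family}
Let $M^a\subset\C^m$, $|a|<a_0$, be a smooth family of generic embeddings of $M$, and let $K\subset M$ be compact. Suppose that each $M^a$ with $a\neq0$ has a Lorentzian slice for $w$ in the interior of $K$. Then there is a smooth family of $CR$ structures $M_a$ on $M$, with $M_0=M^0$ and $M_a=M^a$ outside $K$, such that for every $a\neq0$, $M_a$ fails to be locally embeddable at some point.

If $M^a=\pa D^a$ and the slices are filled, then $M_a$ is the boundary structure of an integrable almost complex structure on $\ol{D^a}$, which is smooth in $a$ and standard for $a=0$.
\end{proposition}

\begin{proof}
Since slices persist, we can cover $\{0<|a|<a_0\}$ by the interiors of a locally finite family of compact subintervals $I_i$, and find discs $\Delta_i\subset\C$, such that $M^a$ has a Lorentzian slice at the level $c$ which depends smoothly on $(a,c)\in I_i\times\Delta_i$. Denote its distinguished point by $p_i(a,c)$.

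Choose distinct points $c_i\in\Delta_i$. Shrinking $\Delta_i$ around $c_i$, we arrange that $\Delta_i\cap\Delta_{i'}=\emptyset$ whenever $i\neq i'$ and $I_i\cap I_{i'}\neq\emptyset$. Choose functions $\vartheta_i(a)$, supported in the interior of $I_i$, such that for every $a\neq0$ some $\vartheta_i(a)$ equals $1$.

In $\Delta_i\setminus\{c_i\}$ choose distinct points $c_{ij}\to c_i$, and disjoint discs around them of small radii $\delta_{ij}\to0$. Apply Proposition \ref{estimate} at the level $c_{ij}$, with $k=2$, $\delta=\delta_{ij}$ and parameter $a\in I_i$. Take $\tau$ so large that $C\tau^{-1/2}\leq1/j$ and that the resulting map $g_{ij}$ satisfies
$$\Vert\vartheta_ig_{ij}\Vert_{C^{i+j}}\leq\varepsilon_i\,2^{-i-j}$$
as a function of $a$ and of the point of $M$ (of $\ol{D^a}$ in the filled case). Here $\varepsilon_i\in(0,1)$ is small. Then $g=\sum\vartheta_ig_{ij}$ is smooth, is supported in $K$ on $M$, and vanishes for $a=0$. It satisfies (\ref{int}), because its partial sums do. We let $M_a=(M^a)_g$. In the filled case the forms (\ref{theta}) define the required structure on $\ol{D^a}$.

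Fix $a\neq0$ and $i$ with $\vartheta_i(a)=1$. Let $F$ be a $CR$ function of $M_a$ near $p=p_i(a,c_i)$. On the set $B$ belonging to $p_i(a,c_{ij})$ we have $g=g_{ij}$, and these sets shrink to $p$ as $j\to\infty$. By (\ref{est}), $Z_2F(p_i(a,c_{ij}))=O(1/j)$. Hence $Z_2F(p)=0$. Since $\theta_2(Z_2)=1$, the differentials of $CR$ functions at $p$ span a space of dimension less than $m$.
\end{proof}

We now construct slices in codimension $d\geq2$. Suppose that $M$ is not $1$-pseudoconcave at $p$. Then some nonzero covector $\xi_1$ has a Levi form which is positive semidefinite and degenerate. Indeed, if some Levi form is positive definite, take a boundary point of the set of such covectors in the unit sphere, which is connected.

Let $e_1\neq0$ be a null vector of $\LL_p(\xi_1,\cdot)$. Complete $\xi_1$ to a basis $\xi_1,\ldots,\xi_d$ with $\LL_p(\xi_2,e_1)\geq0$, taking $\LL_p(\xi_2,\cdot)$ positive definite if possible. There are holomorphic coordinates $(z,u)\in\C^n\times\C^d$ centered at $p$, with $\xi_j=d\re u_j$ and with $e_1$ along the $z_1$-axis, in which $M$ has the usual normal form
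$$\im u_j=\varphi_j(z,s)=A_j(z)+O(3),\qquad s=\re u .$$
Here $A_j$ is Hermitian, and $4A_j$ is the Levi form of $\xi_j$. Write $z=(z_1,z')$. Then $A_1$ depends only on $z'$. Replacing $u_j$ by $u_j+i\sum_k u_k^2$ for $j=1,2$, we obtain
$$\varphi_1=A_1(z')+|s|^2+O(3),\qquad\varphi_2=A_2(z)+|s|^2+O(3).$$
Define $M^a$ near $0$ by replacing $\varphi_1,\varphi_2$ with
\begin{equation}\label{bump}
\varphi_2^a=\varphi_2+a^2|z_1|^2,\qquad
\varphi_1^a=\varphi_1+a^2|z'|^2+a^2|z_1|^2\re z_1+a^6\varphi_2^a .
\end{equation}
We multiply the added terms by a cut-off function equal to $1$ near $0$, so that $M^a=M$ outside a prescribed neighborhood of $p$.

\begin{proposition}\label{small}
For every small $a\neq0$, the manifold $M^a$ has a positive definite Levi form at $0$, and every punctured neighborhood of $0$ contains a Lorentzian slice of $M^a$ for $w=u_1$. If $A_2$ is positive definite, the same holds for $w=u_2$.
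\end{proposition}

\begin{proof}
Since $A_2(e_1)\geq0$, the Hermitian form in $\varphi_1^a$ is at least
$$(a^2-Ca^6)|z'|^2-Ca^6|z_1||z'|+a^8|z_1|^2,$$
which is positive definite for small $a\neq0$. So in both cases $\re w$ is one of the coordinates $s_j$, and on $M^a$ we have
$$\im w=A(z)+b|s|^2+O(3),\qquad A>0,\quad b>0 .$$
Let $\Phi=u_1-a^6u_2$. By (\ref{bump}), on $M^a$,
$$\im\Phi=A'(z')+|s|^2+P(z,s)+O(4),$$
where $A'=A_1+a^2|z'|^2$ is positive definite in $z'$ and $P$ is a real cubic form. The coefficient of $z_1^2\ol z_1$ in $P$ is a constant plus $a^2/2$, so it is nonzero for all small $a\neq0$. Fix such an $a$. After adding a multiple of $z_1^3$ to $\Phi$ and multiplying $z_1$ by a complex constant, we have
$$A(z_1,0)=|z_1|^2,\qquad P(z_1,0,0)=-\beta|z_1|^2\re z_1,\qquad\beta>0 .$$

Let $N_r$ be the part of $M^a\cap\{w=ir^2\}$ near $0$, for small $r>0$. It is compact and relatively open in the level set. Divide the coordinates $(z,s)$ by $r$. Then $N_r$ becomes a smooth family of manifolds, equal for $r=0$ to the ellipsoid $\{s_j=0,\ A(z)+b|s|^2=1\}$. The function $r^{-2}\im\Phi$ becomes
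$$A'(z')+|s|^2+rP(z,s)+O(r^2).$$
For $r=0$ its minimum set is the circle $\{|z_1|=1,\ z'=0,\ s=0\}$, so for small $r$ all minimum points are near this circle. There we use $t=\arg z_1$, $z'$ and the $s_k$ with $k\neq j$ as coordinates on $N_r$. For fixed $t$ the function has a unique minimum, which is nondegenerate and lies at $(z',s)=O(r)$. The minimum value is $-r\beta\cos t+O(r^2)$, with the error measured in $C^2$. Hence (S2) holds for small $r>0$. In the original coordinates the minimum point $p_r$ satisfies
$$z_1=r+O(r^2),\qquad z'=O(r^2),\qquad s=O(r^2).$$

At $p_r$ the derivatives of $\im\Phi$, $\im w$ and $\re w$ with respect to $\re z_1$ are $-3\beta r^2+O(r^3)$, $2r+O(r^2)$ and $0$. Therefore
$$\re\lambda=-\tfrac32\beta r+O(r^2).$$
Let $e\in H_{p_r}M^a$ be the vector with $dz(e)=(1,0)$. Then $ds(e)$ and $ds(Je)$ are $O(r)$. Thus $d\im w(e)=2r+O(r^2)$, which gives (S1).

Finally, we compute the Levi form by (\ref{levi}) from the Hessian of $\im\Phi-\re\lambda\,\im w-\im\lambda\,\re w$ in the coordinates $(z,s)$. The last term is linear and contributes nothing. The Laplacians of $|z_1|^2\re z_1$ and $|z_1|^2$ are $8\re z_1$ and $4$. So
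$$\LL_{p_r}(d\re(\Phi-\lambda w),e)=-8\beta r+6\beta r+O(r^2)<0,$$
which is (S3).
\end{proof}

Next we treat hypersurfaces. Let $D\Subset\C^m$, $m=n+1$, have smooth connected boundary $M$, and assume that $D$ is not strictly pseudoconvex. Let $S\subset M$ be the open set of points at which $D$ is strictly pseudoconvex, and let $W$ be its boundary in $M$. Since $S\neq\emptyset$ and $S\neq M$, the compact set $W$ is nonempty. On $W$ the Levi form is semidefinite and degenerate. Nothing is known about the regularity of $W$, and the following lemma takes the place of transversality.

\begin{lemma}\label{ae}
For almost every complex linear form $\ell$ on $\C^m$, the function $h=\re\ell$ has the following properties.
\begin{enumerate}
\item[(i)] $h|_M$ is a Morse function. Each of its critical points in $W$ is a point of Lebesgue density of $W$ in $M$.
\item[(ii)] If $p$ is a local maximum point of $h|_W$ and is not critical for $h|_M$, then $\ell\neq0$ on $H_pM$. Moreover, for some $\kappa>0$, we have $h(\zeta-p)\leq-\kappa|\zeta-p|^2$ for $\zeta\in W$ near $p$.
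\item[(iii)] $h$ is injective on the set formed by the critical points of $h|_M$ and the local maximum points of $h|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(q,\ell)$ with $\re\ell=0$ on $T_qM$ form a manifold of dimension $2m$. Its projection to the space of forms $\ell$ maps null sets to null sets. Together with the theorems of Sard and Lebesgue, this gives (i).

Let $W'$ be one of the countably many nonempty intersections of $W$ with a closed ball of rational center and radius. The function $\mu(\ell)=\max_{W'}\re\ell$ is convex, and the maximum points are subgradients. By Alexandrov's theorem, in the form given by Mignot \cite{Mi}, the subdifferential of a convex function is differentiable almost everywhere. Thus for almost every $\ell$ there is a unique maximum point $p=p(\ell)$, and every maximum point for $\ell+\nu$ has the form
$$p+T\nu+o(|\nu|).$$
Here $T$ is real linear, and $(\nu,\nu')\mapsto\re\nu'(T\nu)$ is symmetric and positive semidefinite. For such $\ell$ we get $\mu(\ell+\nu)\leq\re(\ell+\nu)(p)+C|\nu|^2$ for all $\nu$. Hence $h(\zeta-p)\leq-\re\nu(\zeta-p)+C|\nu|^2$ on $W'$. Minimizing over $\nu$ gives the inequality in (ii).

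Let $E$ be the set of these $\ell$ for which $\ell=0$ on $H_{p(\ell)}M$ but $h\neq0$ on $T_{p(\ell)}M$. To finish (ii) we show that $E$ is null. Otherwise choose a density point $\ell\in E$. The range of $T$ lies in $T_pM$. By homogeneity $T\ell=0$, so by symmetry the range lies in $T_pM\cap\ker h=H_pM$. If $X$ is a section of $HM$, then $\re\ell'(X)=0$ at $p(\ell')$ for all $\ell'\in E$. Differentiating at the density point $\ell$, we find
$$\re\nu(X_p)+(T\nu)(Xh)=0\qquad\text{for all }\nu .$$
Thus $T\nu=0$ forces $\re\nu=0$ on $H_pM$. So $T$ has rank at least $2n$, and its range is $H_pM$. Given $X_p\neq0$, write $X_p=T\nu$. Then $X^2h(p)=-\re\nu(T\nu)<0$. By (\ref{levi}) with $f=i\ell$, the Levi form at $p$ is definite. This contradicts $p\in W$.

For (iii), consider the functions $\mu$ together with the local branches of the critical values of $h|_M$, as functions of $\ell$. Countably many of them suffice. Each is locally Lipschitz, and its gradient is almost everywhere the corresponding point of $M$. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So for almost every $\ell$, equal values belong to equal points.
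\end{proof}

\begin{proposition}\label{sweep}
Let $n\geq2$. After a holomorphic change of coordinates near $\ol D$, we have $0\in W$, $dw\neq0$ on $H_0M$, the hyperplane $\{w=0\}$ is transverse to $M$, and the component $N$ of $M\cap\{w=0\}$ through $0$ satisfies $N\setminus\{0\}\subset S$.
\end{proposition}

\begin{proof}
Fix $\ell$ as in Lemma \ref{ae}. For $c\in\R$ let $\Omega_c$ be the unbounded component of $\{h>c\}\setminus\ol D$, and put $\Sigma_c=M\cap\{h>c\}\cap\ol\Omega_c$. This set grows as $c$ decreases. It is empty for large $c$, and it equals $M$ for very negative $c$, because $M$ is connected. So
$$c_0=\inf\{c:\Sigma_c\subset S\}$$
is finite. Moreover $\Sigma_{c_0}=\bigcup_{c>c_0}\Sigma_c\subset S$. Put $Y=\ol\Omega_{c_0}$ and $Y'=\{h\geq c_0\}\setminus D$.

Near a critical point of $h|_M$ at the level $c_0$ we use real coordinates $(x,t)$ with $t=h-c_0$, in which $M=\{t=Q(x)\}$ for a nondegenerate quadratic form $Q$.

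\smallskip
{\it Step 1: $Y\cap M$ is not contained in $S$.} Suppose that it is. We claim that each $q\in Y$ has a neighborhood in which $\{h>c_0\}\setminus\ol D$ is connected and dense in $Y'$. This is clear unless $q$ is a critical point of $h|_M$ at the level $c_0$. At such a point it is again clear if $D=\{t<Q\}$. If $D=\{t>Q\}$, then $Q$ has at least two positive squares. For otherwise $Q$ would be negative definite on a hyperplane of $T_qM$. As $n\geq2$, this hyperplane contains a complex line, contrary to $q\in S$. Hence $\{0<t<Q\}$ is connected and dense in $\{0\leq t\leq Q\}$, and the claim follows.

Thus $Y$ is open in $Y'$, and $Y'\setminus Y$ is compact. Choose a bounded open set $V\supset Y'\setminus Y$ with $\ol V\cap Y=\emptyset$. For $c$ slightly less than $c_0$, compactness shows that $\pa V$ misses $\{h\geq c\}\setminus D$ and that $V$ contains $(M\setminus S)\cap\{h\geq c\}$. The unbounded connected set $\Omega_c$ then misses $V$. So $\Sigma_c\subset S$, contrary to the definition of $c_0$.

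\smallskip
{\it Step 2: the point of contact.} Let $p\in(Y\cap M)\setminus S$. Then $h(p)=c_0$. Suppose that $p$ is critical for $h|_M$. If $Q$ is negative definite, then $p\in Y$ forces $D=\{t<Q\}$, so $p\in S$, which is false. Otherwise $\Sigma_{c_0}$ contains, near $p$, a component of the cone $\{Q>0\}$. Then $p\in W$, but $p$ is not a density point of $W$, contrary to (i).

So $p$ is not critical. Hence $M\cap\{h>c_0\}$ lies in $\Sigma_{c_0}\subset S$ near $p$, and $p$ is a local maximum point of $h|_W$. By (iii), $p$ is the only point of $(Y\cap M)\setminus S$, and $c_0$ is a regular value of $h|_M$. It follows that
$$N_0=Y\cap M\cap\{\ell=\ell(p)\}$$
is compact and relatively open in $M\cap\{\ell=\ell(p)\}$, and that $N_0\setminus\{p\}\subset S$.

\smallskip
{\it Step 3: transversality.} Translate so that $p=0$. By (ii), $\ell\neq0$ on $H_0M$. In a suitable neighborhood of $0$, the set $M\cap\{h>-\kappa|\zeta|^2\}$ is connected, misses $W$ and meets $S$. So it lies in $S$. Put $\tilde w=\ell+\sum\varepsilon_j\zeta_j^2$. By Sard's theorem there are arbitrarily small $\varepsilon_j\in\C$ for which $0$ is a regular value of $\tilde w|_M$.

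The component $N$ of $M\cap\{\tilde w=0\}$ through $0$ lies in a small neighborhood of $N_0$. Hence it lies in $S$ outside a fixed small neighborhood of $0$. Inside that neighborhood, $h>-\kappa|\zeta|^2$ on $N\setminus\{0\}$. So $N\setminus\{0\}\subset S$. Finally, $\tilde w$ and $m-1$ suitable linear forms are holomorphic coordinates on a ball containing $\ol D$.
\end{proof}

\begin{proposition}\label{filled}
Let $n\geq1$. After a holomorphic change of coordinates near $\ol D$, there is a smooth family of domains $D^a$ with $D^0=D$ such that $\pa D^a$ has a filled Lorentzian slice for $w$, for every small $a\neq0$.
\end{proposition}

\begin{proof}
For $n\geq2$ use the coordinates of Proposition \ref{sweep}. For $n=1$ use any affine coordinates with $0\in W$ and $dw\neq0$ on $H_0M$. Let $\rho$ be a defining function of $D$. Its complex Hessian on $H_0M$ is positive semidefinite and has a null vector $e\neq0$. If $w(e)\neq0$, put $v=w$. If $w(e)=0$, choose a linear form $v$ with $v(e)=1$, and $e'\in H_0M$ with $w(e')=1$. Let $D^a$ be defined by
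$$\rho_a=\rho+a^6|\zeta|^2-a^2\re(w\ol v).$$
The boundary $\pa D^a$ is tangent to $M$ at $0$. For small $a\neq0$ the complex Hessian of $\rho_a$ at $0$ takes a negative value on $H_0M$. In the first case it does so at $e$. In the second case its value at $e+|a|^3e'$ is $-|a|^5+O(a^6)$.

It suffices to find a compact, relatively open subset $G\ni0$ of $\ol{D^a}\cap\{w=0\}$, and a function $\Phi(\zeta')$ holomorphic near $G$, with
\begin{equation}\label{support}
\Phi(0)=0,\qquad \im\Phi\geq\kappa|\zeta'|^2\ \text{ on }G,\qquad\kappa>0 .
\end{equation}
Indeed, (S1) and (S2) then hold for $G\cap\pa D^a$. By Hopf's lemma, $d\im(\Phi-\lambda w)=-b\,d\rho_a$ at $0$ with $b>0$. On $\pa D^a$ the function $\im(\Phi-\lambda w)$ agrees with $\im(\Phi-\lambda w)+b\rho_a$, which is critical at $0$ in $\C^m$. By (\ref{levi}), the Levi form in (S3) is therefore a positive multiple of the complex Hessian of $\rho_a$, and (S3) holds.

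If $n=1$, let $G=\ol{D^a}\cap\{w=0\}$. Choose a closed disc in the $\zeta_2$-plane which meets $G$ only at $0$, and let $\zeta_0$ be its center. Then $\Phi=i\zeta_2/(\zeta_2-\zeta_0)$ maps $G$ into the disc $|\Phi-i|\leq1$. So $\im\Phi\geq|\Phi|^2/2$ on $G$, which gives (\ref{support}).

If $n\geq2$, let $\rho'$ be the restriction of $\rho$ to $\{w=0\}$. Let $N_a\ni0$ be the component of $\{\rho'+a^6|\zeta'|^2=0\}$ close to $N$. We claim that it is strictly pseudoconvex. As $N$ is pseudoconvex, the complex Hessian of $\rho'$ on a unit vector $X$ is at least $-C(|\rho'|+|\pa\rho'(X)|)$ near $N$. For $X$ complex tangent to $N_a$, both terms are $O(a^6|\zeta'|)$. So the complex Hessian of $\rho'+a^6|\zeta'|^2$ on $X$ is at least $a^6(1-C|\zeta'|)$. This proves the claim in a fixed neighborhood of $0$. Elsewhere it follows by continuity from $N\setminus\{0\}\subset S$.

The hypersurface $N_a$ bounds a bounded domain $G_0\subset\C^n$. Comparing signs of the Levi form at a point of $N_a$ farthest from $0$, we see that $\rho_a<0$ on the inner side of $N_a$. Thus $G_0$ is strictly pseudoconvex, and $G=\ol G_0\cap\ol{D^a}$ is relatively open in $\ol{D^a}\cap\{w=0\}$. By Forn{\ae}ss's theorem \cite{F}, a neighborhood of $\ol G_0$ has a holomorphic embedding in some Euclidean space which maps $G_0$ into a bounded strongly convex domain and $\pa G_0$ into its boundary. Pulling back a supporting affine function at the image of $0$, we obtain (\ref{support}).
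\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Proposition \ref{family} to the family $M^a$ of Proposition \ref{small}, with $w=u_1$. The resulting deformation is supported in a small compact subset of the coordinate neighborhood, so it extends trivially to the rest of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Strictly pseudoconvex domains are stable by \cite{Ha}. Otherwise apply Propositions \ref{filled} and \ref{family}, and identify $\ol{D^a}$ with $\ol D$ by a smooth family of diffeomorphisms. We obtain integrable structures on $\ol D$ which tend to the standard one, and whose boundary structures are not locally embeddable. None of them is induced by an embedding of $\ol D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Strictly pseudoconvex hypersurfaces with $n\geq2$ are inflexible by \cite{BdM,T}. If $d\geq2$, then $M$ is not $1$-pseudoconcave at a point farthest from the origin, and Theorem \ref{local} applies. If $d=1$, then $M$ bounds a domain. When this domain is not strictly pseudoconvex, Propositions \ref{filled} and \ref{family} apply.

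There remains the classical case of a strictly pseudoconvex $M=\pa D$ in $\C^2$. Choose affine coordinates with $0\in M$ and $dw\neq0$ on $H_0M$. Use the function $\Phi=i\zeta_2/(\zeta_2-\zeta_0)$ as above, but with the disc inside $D$. Now $b<0$, so $M\cap\{w=0\}$ is a Lorentzian slice. Proposition \ref{family} applies with $M^a=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The $C^\infty$ topology is that of convergence with all derivatives on compact sets. Integrability is a closed condition, so $\mathcal S$ is completely metrizable. Let $U$ run through a countable base of relatively compact coordinate balls, $p\in U$ through a countable dense subset of $M$, and $l$ through the positive integers. Let $\mathcal B=\mathcal B(U,p,l)$ be the set of structures which have a $CR$ function $F$ on $U$ with $\Vert F\Vert_{C^2(U)}<l\,|dF(p)|$.

\smallskip
{\it Claim.} Suppose that a structure is locally embeddable at $p$ and not $1$-pseudoconcave at $p$. Then it is a limit of structures which lie outside the closure of $\mathcal B$ and are locally embeddable wherever the given one is.

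\smallskip
By Proposition \ref{small}, we may first arrange that some Levi form at $p$ is positive definite. Applying that proposition once more, we may assume that every punctured neighborhood of $p$ contains Lorentzian slices both for $u_1$ and for $u_2$. Fix $\varepsilon>0$. Choose disjoint slices for $u_1$ and $u_2$ in $U$, with distinguished points $p_1,p_2$ within distance $\varepsilon$ of $p$.

Consider the slice for $w=u_1$. For $k=2,\ldots,m$ choose distinct nearby levels. Take them so close that their distinguished points $q_k$ satisfy $|Z_kF(q_k)-Z_kF(p_1)|\leq\varepsilon\Vert F\Vert_{C^2(U)}$ for all $F$. Apply Proposition \ref{estimate} at $q_k$ with the index $k$, with disjoint supports and large $\tau$. Let $g$ be the sum of the resulting maps. Do the same near the slice for $u_2$. The structure so obtained is arbitrarily close to the given one, and no point has lost local embeddability.

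If $F$ is $CR$ for a structure close enough to this new one, then $|r_g(F)|$ is bounded by an arbitrarily small multiple of $|dF|$ near the points considered. So (\ref{est}) gives $|Z_kF(p_1)|\leq3\varepsilon\Vert F\Vert_{C^2(U)}$ for $k\geq2$, and likewise at $p_2$. Hence
$$|dF\wedge du_i|(p_i)\leq C\varepsilon\Vert F\Vert_{C^2(U)},\qquad i=1,2,$$
with $C$ independent of $\varepsilon$. Since $du_1\wedge du_2\neq0$ on $T_pM$, it follows that $|dF(p)|\leq C'\varepsilon\Vert F\Vert_{C^2(U)}$. Taking $C'\varepsilon<1/l$ proves the claim.

\smallskip
(a) By the claim, the structures in $\mathcal B(U,p,l)$ which are locally embeddable and not $1$-pseudoconcave at $p$ form a nowhere dense set. A structure outside these countably many sets is $1$-pseudoconcave at every point of our dense set at which it is locally embeddable. This proves the first assertion. A compact $CR$ manifold in $\C^N$ has definite Levi forms on a nonempty open set, which gives the second.

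(b) Let $\mathcal E$ be the closure of the set of locally embeddable structures. It is a Baire space. Having a definite Levi form at $p$ is an open condition. So by the claim, the structures in $\mathcal E\cap\mathcal B(U,p,l)$ with a definite Levi form at $p$ form a nowhere dense subset of $\mathcal E$. The structures outside all these sets are dense in $\mathcal E$ and have the stated property.
\end{proof}

\section{Examples of flexible $CR$ submanifolds}

We list some manifolds to which the results apply.

\begin{enumerate}
\item The sphere $S^5\subset\C^3$ is inflexible, but $S^5\times S^5\subset\C^6$ is flexible. The product lies in a sphere, so by (\ref{levi}) it has a definite Levi form at every point. By Theorem \ref{generic}, it has arbitrarily small deformations whose local $CR$ functions are all locally constant. The same holds for every compact $CR$ submanifold of codimension $d\geq2$ contained in a sphere. An example is the Stiefel manifold of orthonormal $r$-frames in $\C^k$, $2\leq r<k$.

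\item Let $d\geq\max(2,n^2)$. The Hermitian forms on $\C^n$ form a real space of dimension $n^2$, so the map $\xi\mapsto\LL_p(\xi,\cdot)$ either has a kernel or is onto. In both cases $p$ is not $1$-pseudoconcave. Hence {\it every} $CR$ submanifold of such a type is flexible, and the generic $CR$ structure of such a type is nowhere locally embeddable.

\item The domain $\{|\zeta_1|^4+|\zeta_2|^2+\ldots+|\zeta_m|^2<1\}$, $m\geq2$, is convex, with real analytic boundary of finite type. It is not stable, and its boundary is flexible. This is consistent with Catlin's theorem \cite{C}, which gives holomorphic coordinates up to a pseudoconvex boundary, because our deformed boundaries are not pseudoconvex.

\item The noncompact hypersurface $\im w=|z_1|^4+|z'|^2$ is flexible. Subtract $2a^2|z_1|^2$ from the right hand side near $0$. The level $w=-7ia^4/16$ is then compact and avoids $z_1=0$. With $\Phi=-i/z_1$, the minimum in (S2) is at $z_1=|a|/2$, $z'=0$. There $\lambda<0$, and the Levi form in the $z_1$-direction equals $4\lambda a^2<0$. So Proposition \ref{family} applies.

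\item Let $M=\{|\zeta'|^2=1+|w|^2\}\subset\C^{n+1}$, $n\geq2$. Its Levi form has signature $(n-1,1)$. The sphere $M\cap\{w=0\}$ is a Lorentzian slice, with $p=(0,1,0,\ldots,0)$ and $\Phi=-i\zeta_2$. Hence $M$ is flexible, and so is its closure, the Lorentzian hyperquadric in $\C\mathbb P^{n+1}$. In particular, the necessary condition of $1$-pseudoconcavity which appears in Corollary \ref{cor} does not guarantee inflexibility for hypersurfaces.
\end{enumerate}

\begin{thebibliography}{BHN}
\small
\bibitem[AFN]{AFN} A. Andreotti, G. Fredricks, M. Nacinovich, {\it On the absence of Poincar\'e lemma in tangential Cauchy-Riemann complexes}, Ann. Scuola Norm. Sup. Pisa 8 (1981), 365--404.
\bibitem[BdM]{BdM} L. Boutet de Monvel, {\it Int\'egration des \'equations de Cauchy-Riemann induites formelles}, S\'eminaire Goulaouic-Lions-Schwartz 1974--1975, Exp. 9.
\bibitem[BH1]{BH1} J. Brinkschulte, C. D. Hill, {\it Inflexible $CR$ submanifolds}, arXiv:1611.05427.
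\bibitem[BH2]{BH2} J. Brinkschulte, C. D. Hill, {\it Flexible and inflexible $CR$ submanifolds}, arXiv:1905.11401.
\bibitem[BH3]{BH3} J. Brinkschulte, C. D. Hill, {\it Lorentzian $CR$ structures and nonembeddability}, arXiv:1707.02722.
\bibitem[BHN]{BHN} J. Brinkschulte, C. D. Hill, M. Nacinovich, {\it A stability theorem for projective $CR$ manifolds}, arXiv:2004.12967.
\bibitem[C]{C} D. Catlin, {\it A Newlander-Nirenberg theorem for manifolds with boundary}, Michigan Math. J. 35 (1988), 233--240.
\bibitem[F]{F} J. E. Forn{\ae}ss, {\it Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.
\bibitem[Ha]{Ha} R. S. Hamilton, {\it Deformation of complex structures on manifolds with boundary. I. The stable case}, J. Differential Geom. 12 (1977), 1--45.
\bibitem[HN]{HN} C. D. Hill, M. Nacinovich, {\it Non completely solvable systems of complex first order PDE's}, arXiv:1107.3374.
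\bibitem[Ho]{Ho} L. H\"ormander, {\it Differential equations without solutions}, Math. Ann. 140 (1960), 169--173.
\bibitem[JT1]{JT1} H. Jacobowitz, F. Treves, {\it Non-realizable $CR$ structures}, Invent. Math. 66 (1982), 231--249.
\bibitem[JT2]{JT2} H. Jacobowitz, F. Treves, {\it Nowhere solvable homogeneous partial differential equations}, Bull. Amer. Math. Soc. 8 (1983), 467--469.
\bibitem[L]{L} C. Laurent-Thi\'ebaut, {\it Stability of the embeddability under perturbations of the $CR$ structure for compact $CR$ manifolds}, arXiv:1106.6040.
\bibitem[Mi]{Mi} F. Mignot, {\it Contr\^ole dans les in\'equations variationnelles elliptiques}, J. Funct. Anal.  22 (1976), 130--185.
\bibitem[Ni]{Ni} L. Nirenberg, {\it On a question of Hans Lewy}, Russian Math. Surveys 29 (1974), 251--262.
\bibitem[P]{P} P. Polyakov, {\it Versal embeddings of compact, regular 3-pseudoconcave $CR$ submanifolds}, arXiv:math/0109181.
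\bibitem[R]{R} H. Rossi, {\it Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 242--256.
\bibitem[T]{T} N. Tanaka, {\it A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.
\end{thebibliography}

\end{document}
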